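\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip,hyperref}

\def\epsilon{\varepsilon}
\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
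\numberwithin{equation}{section}

\begin{document}

\title{Weak mixing for linear involutions: classification and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible generalized permutations for which a typical linear involution is measure-theoretically weakly mixing.
There are exactly two obstructions: the absence of simple letters, and a rotation factor that occurs only in three strata of quadratic differentials, up to marked points.
In all other cases, and in every genus, weak mixing holds outside a set of length vectors of positive Hausdorff codimension.
Twisted Birkhoff averages of Lipschitz functions then decay polynomially, uniformly in the frequency, except in those three strata.
There we prove a logarithmic bound and show that a polynomial bound typically fails.
\end{abstract}

\maketitle

\section{Introduction}

No interval exchange transformation is mixing \cite{Kat80}, but most of them are weakly mixing.
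Veech proved this for certain permutations \cite{Vee84}.
For all irreducible permutations other than rotations, typical topological weak mixing is due to Nogueira and Rudolph \cite{NR97} and typical measure-theoretic weak mixing to Avila and Forni \cite{AF07}.
Avila and Leguil showed that the exceptional set has positive Hausdorff codimension \cite{AL18}.
Avila, Forni and Safaee found that the rate of weak mixing is polynomial in higher genus and logarithmic in genus one \cite{AFS23}.
For directional flows on a fixed translation surface, see \cite{AD16,AHCF24}.

The linear involutions of Danthony and Nogueira \cite{DN90} play the same role for non-orientable foliations.
A linear involution on $d$ letters is an exchange of $2d$ intervals whose lengths depend on only $d-1$ parameters, so results on typical interval exchanges do not apply to it.
Arbul\'u, Espinoza and Maass \cite{AEM26} record the conjecture that measure-theoretic weak mixing is still typical, apart from exceptional combinatorial data.
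They consider the permutations with a simple letter in the Rauzy class of
{\small\[
\sigma_{s,r}=\left(\begin{array}{ccccccccccc}
0&A&1&2&\cdots&s&A&s+1&s+2&\cdots&s+r\\
s+r&\cdots&s+2&s+1&B&s&\cdots&2&1&B&0
\end{array}\right),
\]}%
and prove typical topological weak mixing of the natural symbolic coding in genus at least $3$ when $s$ and $r$ are even, and in genus at least $5$ otherwise.
The closest measure-theoretic work is a preprint of Gordillo Herrer\'ias \cite{Gor25}.
It adapts the method of \cite{AF07} and states almost sure weak mixing for every dynamically irreducible generalized permutation of genus greater than one.
That statement needs exceptions, as example \eqref{eq:example} below shows.

In this article we prove the conjecture with the exact list of exceptions.
We also bound the dimension of the exceptional set and the rate of weak mixing.

Let $\pi$ be a generalized permutation on $d$ letters, always with a duplicate letter in each row.
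Its normalized admissible length vectors form a polytope $\Delta_\pi$ of dimension $d-2$.
Their linear span carries a natural alternating form $\omega_\pi$, defined in \eqref{eq:omega}, and we write $2\rho(\pi)$ for the rank of this form.
We say that $\pi$ is of \emph{rotation type} if $\rho(\pi)=1$ and the coordinates of every vector in the radical of $\omega_\pi$ add up to zero.

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible generalized permutation on $d$ letters.
\begin{enumerate}
\item Suppose that $\pi$ has a simple letter and is not of rotation type.
Then, for all $\lambda\in\Delta_\pi$ outside a set of Hausdorff dimension less than $d-2$, the linear involution defined by $(\pi,\lambda)$ is measure-theoretically weakly mixing and its natural symbolic coding is topologically weakly mixing.
\item Otherwise, for every $\lambda\in\Delta_\pi$ the linear involution has a nonconstant eigenfunction that is Lipschitz on each of the two components of its domain.
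\end{enumerate}
\end{thm}

The first part follows from a quantitative statement.
For a function $f$ on the domain of a linear involution $T$, let $\|f\|_{\Lip}$ be $\sup|f|$ plus the larger of its Lipschitz constants on the two components.
Call $f$ \emph{centred} if its integral is zero; when $\pi$ has no simple letter, we require this on each component.
Put
\[
\Theta_N(t)=\sup_{f,y}\frac1N\Big|\sum_{j=0}^{N-1}e^{2\pi ijt}f(T^jy)\Big|,
\qquad
\Theta_N=\sup_{t\in\RR}\Theta_N(t),
\]
where $f$ is centred with $\|f\|_{\Lip}\le1$ and $y$ has a well-defined two-sided orbit.
Let $\cK_\pi\subseteq\Delta_\pi$ be the set of length vectors with the Keane property.
It has full measure when $\pi$ is irreducible, but irreducibility is not assumed in the next theorem.

\begin{thm}\label{thm:rates}
Let $\pi$ be a generalized permutation on $d$ letters with $\cK_\pi\neq\emptyset$.
There exist $\delta>0$ and a set $E\subseteq\Delta_\pi$ of Hausdorff dimension less than $d-2$ with the following properties.
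\begin{enumerate}
\item If $\rho(\pi)\ge2$, then $\Theta_N=O(N^{-\delta})$ for every $\lambda\in\cK_\pi\setminus E$.
\item If $\rho(\pi)=1$ and $\pi$ is not of rotation type, then $\Theta_N=O((\log N)^{-\delta})$ for every $\lambda\in\cK_\pi\setminus E$.
\item If $\rho(\pi)=1$, then $\Theta_N\ge N^{-o(1)}$ for almost every $\lambda\in\cK_\pi$.
\end{enumerate}
\end{thm}

The upper bounds pass to Ces\`aro averages of correlations by \eqref{eq:cesaro}.
For permutations without simple letters, they show that $\pm1$ are the only eigenvalues.
In the hyperelliptic family we obtain the following.

\begin{cor}\label{cor:hyp}
Suppose that $\max(s,r)\ge2$.
Then Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:rates}(1) apply to every permutation with a simple letter in the Rauzy class of $\sigma_{s,r}$.
\end{cor}

The invariant $\rho$ has a standard geometric meaning, which the proofs do not use.
For irreducible $\pi$, the form $\omega_\pi$ is a multiple of the intersection form on the anti-invariant cohomology of the orientation cover of a suspension.
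Hence $\rho(\pi)=g-1+\nu/2$, where $g$ is the genus and $\nu$ is the number of singularities of odd order.
As $\cQ(1,-1)$ and $\cQ(4)$ are empty \cite{MS93}, we have $\rho(\pi)=1$ only in
\[
\cQ(-1,-1,-1,-1),\qquad\cQ(2,-1,-1),\qquad\cQ(2,2),
\]
possibly with marked points.
In these strata the answer can vary within a Rauzy class.
One top operation takes $\sigma_{1,1}$ to the genus two permutation
\begin{equation}\label{eq:example}
\pi=\begin{pmatrix}0&A&1&A&2\\2&0&B&1&B\end{pmatrix},
\qquad\text{for which}\quad
\omega_\pi(x,y)=y_2\sum_\alpha x_\alpha-x_2\sum_\alpha y_\alpha .
\end{equation}
It has simple letters but is of rotation type, and $\exp(2\pi i\lambda_2)$ is always an eigenvalue.
In contrast, the radical for $\sigma_{1,1}$ contains $(x_0,x_1,x_2,x_A,x_B)=(1,-1,1,0,0)$, so weak mixing is typical for $\sigma_{1,1}$.

Theorem~\ref{thm:rates} is modelled on the dichotomy of \cite{AFS23}.
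As in that paper, the proof combines a quantitative Veech criterion in the manner of Bufetov and Solomyak \cite{BS21} with the parameter exclusion idea of \cite{AF07}.
We work modulo the letter-coboundary found in \cite{AEM26}, where the criterion holds although the substitutions are not proper.
We then write Lebesgue measure as the stationary measure of a random walk with independent steps, which reduces the exclusion to a union bound.
The expansion that this requires comes from a single transvection in the Rauzy diagram.

Section~\ref{sec:li} contains the background on linear involutions.
Section~\ref{sec:codings} treats return words of their codings.
Section~\ref{sec:eigen} gives the two obstructions and the Veech criterion.
The main results are proved in Section~\ref{sec:proof}.

\section{Linear involutions}\label{sec:li}

\subsection{Generalized permutations and linear involutions}
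A \emph{generalized permutation} on an alphabet $\cA$ with $d$ letters is a two-to-one map $\pi\colon\{1,\dots,2d\}\to\cA$, displayed as a top row $\pi(1)\cdots\pi(\ell)$ and a bottom row $\pi(\ell+1)\cdots\pi(2d)$.
A letter is \emph{simple} if it appears in both rows and \emph{duplicate} otherwise.
Irreducibility is meant in the sense of \cite[Definition 3.1]{BL09}, and it enters only through Theorem~\ref{thm:BL}.

Let $\one$ be the row vector of ones and let $\be_\alpha$ be the standard column vectors.
Let $c_\pi$ be the row vector equal to $1$ on duplicate letters of the top row, $-1$ on those of the bottom row, and $0$ on simple letters.
Put
\[
W_\pi=\{x\in\RR^\cA\colon c_\pi x=0\},\qquad
\Delta_\pi=\{\lambda\in W_\pi\colon\lambda>0,\ \one\lambda=1\}.
\]
Positive vectors in $W_\pi$ are called \emph{admissible}.
The dual space $V_\pi$ of $W_\pi$ consists of row vectors modulo $c_\pi$.
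The integer row vectors project to the lattice $\Lambda_\pi\subset V_\pi$ dual to $W_\pi\cap\ZZ^\cA$.

The linear involution $T$ defined by $(\pi,\lambda)$ acts on $(0,\one\lambda)\times\{0,1\}$.
As in \cite{AR12}, we identify this set with $\tilde I=(-\one\lambda,0)\cup(0,\one\lambda)$ by $(y,0)\mapsto y$ and $(y,1)\mapsto-y$, and we write $\pi$ as the word
\[
\pi(2d)\cdots\pi(\ell+1)\ast\pi(1)\cdots\pi(\ell).
\]
Number its positions other than $\ast$ from left to right by $\cB=\{1,\dots,2d\}$.
For $a\in\cB$, let $\ua$ be the letter in position $a$ and let $\bar a$ be the other position of this letter.
Cut $\tilde I$ into consecutive open intervals $I_a$ of lengths $\lambda_{\ua}$.
Then $T$ translates $I_a$ onto $-I_{\bar a}$.
The midpoint of $I_a$ is $\xi_a(\lambda)$, where
\[
\xi_a(x)=\frac12\Big(\sum_{b<a}x_{\ub}-\sum_{b>a}x_{\ub}\Big).
\]
If $\chi$ is the indicator function of the negative component, then for $y\in I_a$
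\begin{equation}\label{eq:T}
y-Ty=\xi_a(\lambda)+\xi_{\bar a}(\lambda),\qquad
\chi(Ty)-\chi(y)=c_\pi(\ua).
\end{equation}

A point is \emph{regular} if its two-sided orbit is defined; all but countably many points are regular.
The \emph{natural symbolic coding} is the closure in $\cB^\ZZ$ of the itineraries of regular points.
The \emph{Keane property} means that there is no connection, that is, every point of $\tilde I$ can be iterated indefinitely in at least one direction.

\subsection{Rauzy--Veech induction}
The induction compares the lengths of the two extreme letters of the word.
The longer one is the \emph{winner} $w$ and the other is the \emph{loser} $l$.
One removes an interval of length $\lambda_l$ from both outer ends of $\tilde I$ and takes the first return map.
If the winner is on the right, the word changes by
\begin{equation}\label{eq:move}
l\,U\,w\,U'\,w\ \longmapsto\ U\,l\,w\,U'\,w,
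\end{equation}
where $\ast$ lies in $U$ or $U'$.
The other case is the mirror image.
The new lengths satisfy $\lambda=M\lambda'$, where $M=\Id+E_{wl}$ and $E_{wl}$ is the elementary matrix.
The moves realized by some admissible vector are the edges of the \emph{Rauzy diagram}.

For a walk $\gamma$ from $\pi$ to $\pi'$, let $M_\gamma$ be the product of these matrices from left to right.
We have $c_\pi M_\gamma=c_{\pi'}$.
Thus $M_\gamma$ maps $W_{\pi'}$ onto $W_\pi$ and, acting on rows, maps $(V_\pi,\Lambda_\pi)$ onto $(V_{\pi'},\Lambda_{\pi'})$.
Put $\R_\gamma(x)=M_\gamma x/(\one M_\gamma x)$.
Then $\R_\gamma(\Delta_{\pi'})$ is the set of $\lambda\in\Delta_\pi$ whose walk begins with $\gamma$.

\begin{thm}[{\cite[Proposition 4.2, Theorems B and C]{BL09}, \cite[Proposition 5.6]{BDD17}}]\label{thm:BL}
If $T$ has the Keane property, then its walk is infinite and reaches an irreducible permutation, the induced lengths tend to zero, and the natural symbolic coding is minimal.
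If $\pi$ is irreducible, then so is every vertex reachable from $\pi$, and almost every $\lambda\in\Delta_\pi$ lies in $\cK_\pi$ and has a walk that visits $\pi$ infinitely often.
\end{thm}

We note three consequences.
First, every walk from an irreducible vertex extends to a cycle.
Second, every letter wins infinitely often along a Keane walk.
Since a winner stays extreme until it loses, every letter also loses infinitely often.
Third, $\Delta_\pi\setminus\cK_\pi$ has Hausdorff dimension at most $d-3$ for irreducible $\pi$.
Indeed, a connection with a prescribed itinerary is given by linear equations and inequalities, so this set is a countable union of convex null sets.

\subsection{The symplectic form}
For $x,y\in W_\pi$ put
\begin{equation}\label{eq:omega}
\omega_\pi(x,y)=\sum_{a\in\cB}\xi_a(x)y_{\ua}
=\frac12\sum_{a<b}(x_{\ua}y_{\ub}-x_{\ub}y_{\ua}).
\end{equation}
This is the restriction to $W_\pi$ of the form $\Omega_\pi$ of \cite{AR12,AEM26}.
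It satisfies $\omega_\pi(M_\gamma x,M_\gamma y)=\omega_{\pi'}(x,y)$.
Indeed, the last sum in \eqref{eq:omega} does not change if, on the left of \eqref{eq:move}, we split the two letters $w$ into $lw$ and $wl$ and then delete the two outer letters $l$.
In particular, $\rho$ is constant along walks.

Let $\Rad_\pi\subseteq W_\pi$ be the radical of $\omega_\pi$, and put $\Phi(x)=\omega_\pi(x,\cdot)\in V_\pi$.
The space $H_\pi=\Phi(W_\pi)$ is the annihilator of $\Rad_\pi$.
It is a rational symplectic space of dimension $2\rho(\pi)$.
Thus $\pi$ is of rotation type exactly when $H_\pi$ is a plane containing $\one$.

\begin{lem}\label{lem:radical}
If $x\in\Rad_\pi$, then the vectors $M_\gamma^{-1}x$ form a finite set as $\gamma$ ranges over the walks from $\pi$.
\end{lem}

\begin{proof}
There is $s\in\RR$ with $\xi_a(x)+\xi_{\bar a}(x)=2s\,c_\pi(\ua)$ for all $a$.
Give position $a$ the pair
\[
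(u_a,v_a)=\big(\xi_a(x)-x_{\ua}/2\pm s,\ \xi_a(x)+x_{\ua}/2\pm s\big),
\]
with the plus sign to the left of $\ast$ and the minus sign to its right.
These pairs satisfy four rules: $v_a-u_a=x_{\ua}$; $(u_{\bar a},v_{\bar a})=(-v_a,-u_a)$; $u_1=-v_{2d}$; and $v_a=u_{a+1}$ except across $\ast$.

By these rules, the three displayed positions on the left of \eqref{eq:move} carry pairs of the form $(-p,-q)$, $(-p,-r)$, $(r,p)$.
Give the three displayed positions on the right the pairs $(-p,-q)$, $(-q,-r)$, $(r,q)$, and keep the other pairs.
The four rules now hold for $M^{-1}x$, and no new absolute value has appeared.
The mirror case is the same.
By induction, all coordinates of $M_\gamma^{-1}x$ are differences of elements of one finite set.
\end{proof}

\section{Natural symbolic codings and their return words}\label{sec:codings}

\subsection{Towers and return words}
For a word $u$ over $\cB$, let $[u]\in\ZZ^\cA$ be the column vector that counts its letters.
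Suppose that $T$ has the Keane property and that its walk begins with $\gamma$.
The towers over the $2d$ intervals of the induced map partition the regular points, and their floors are translates of their bases.
The itinerary of tower $b$ is a word $\zeta_\gamma(b)$ that depends only on $\gamma$ and $b$, and
\[
\zeta_{\gamma\gamma'}=\zeta_\gamma\circ\zeta_{\gamma'},\qquad[\zeta_\gamma(b)]=M_\gamma\be_{\ub}.
\]
This is the $\mathcal S$-adic representation of \cite[Section 3]{AEM26}.
The heights are the entries of $\one M_\gamma$.
They all tend to infinity along the walk, because every letter loses infinitely often.

The next lemma is an abelianized form of the results on return words in \cite{BDD17}.
We give a direct proof.

\begin{lem}\label{lem:return}
Let $T$ have the Keane property and let $a\in\cB$.
The vectors $[u]$, where $ua$ ranges over the finite itineraries that begin and end with $a$, generate $W_\pi\cap\ZZ^\cA$.
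\end{lem}

\begin{proof}
Let $\Gamma$ be the group they generate.
By \eqref{eq:T} it lies in $W_\pi$.
For regular $y$, let $\psi(y)\in\ZZ^\cA/\Gamma$ be the class of $[u]$, where $u$ is the itinerary from $y$ up to, but excluding, a later visit to $I_a$.
The choice of visit does not matter, and $-\psi(y)$ is the class of the itinerary from any earlier visit to $y$.

By minimality, visits to $I_a$ have bounded gaps.
So $\psi$ is constant near each point that can be iterated forward indefinitely, and also near each point that can be iterated backward indefinitely.
By the Keane property these points exhaust $\tilde I$.
Hence $\psi$ is constant on each component, say $\psi=\psi_0-\chi\psi_1$.
For regular $y\in I_b$ we get $\be_{\ub}\equiv\psi(y)-\psi(Ty)=c_\pi(\ub)\psi_1$.
Thus $x\equiv(c_\pi x)\psi_1$ modulo $\Gamma$ for every $x\in\ZZ^\cA$, which proves the lemma.
\end{proof}

\subsection{Marked cycles}
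Fix an irreducible permutation $\pi_*$.
From now on $W$, $V$, $\Lambda$, $H$, $\omega$ and $\Delta$ without subscripts refer to $\pi_*$, and $\Leb$ is normalized Lebesgue measure on $\Delta$.
The letters $c$ and $C$ denote positive constants that may change from line to line.
On $V$ we use
\[
|v|=\sup_{x\in\Delta}|vx|,\qquad\|v\|_\Lambda=\min_{z\in\Lambda}|v-z|.
\]
On $\Delta$ we use $\sd=\min(1,d_H)$, where $d_H(x,y)=\log\max_{\alpha,\beta}\frac{x_\alpha y_\beta}{x_\beta y_\alpha}$ is the Hilbert metric.
Recall that the maps $\R_\gamma$ do not expand $d_H$.
If $M_\gamma$ is positive, then $\R_\gamma$ is a uniform contraction with image of finite diameter.

\begin{lem}\label{lem:star}
There is a cycle $\gamma_*$ at $\pi_*$ such that:
\begin{enumerate}
\item for all $a,b\in\cB$, the vectors $[u]$, where $ua$ ranges over the factors of $\zeta_{\gamma_*}(b)$ that begin and end with $a$, generate $W\cap\ZZ^\cA$;
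\item $\R_{\gamma_*}$ is $\frac14$-Lipschitz for $\sd$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\lambda\in\cK_{\pi_*}$.
Finitely many itineraries suffice in Lemma~\ref{lem:return}, and by minimality they all occur in every sufficiently high tower.
So a long prefix of the walk of $\lambda$ satisfies (1), as does every extension of this prefix.
Extend it to a cycle.
Its matrix is positive, so a high power of this cycle also satisfies (2).
\end{proof}

Fix $\gamma_*$ and let $K$ be the largest entry of $M_{\gamma_*}$.
A cycle at $\pi_*$ is \emph{marked} if it ends with $\gamma_*$.
A positive row vector is \emph{balanced} if the ratios of its entries are at most $K$.
Every position occurs in every word $\zeta_{\gamma_*}(b)$.
Therefore, if $\gamma$ is marked, then all entries of $M_\gamma$ are at least $2$ and $hM_\gamma$ is balanced for every positive row vector $h$.
Moreover $\R_\gamma$ is $\frac14$-Lipschitz.

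\section{Eigenvalues and twisted Birkhoff sums}\label{sec:eigen}

\subsection{The two obstructions}

\begin{lem}\label{lem:affine}
Suppose that $\rho(\pi)=1$, and let $z_1,z_2$ be integer row vectors that project to a basis of $H_\pi$.
Let $\lambda\in\Delta_\pi$ satisfy $z_1\lambda\ne0$, and put $\vartheta=z_2\lambda/z_1\lambda$.
There is a function $F(y)=\beta y+\beta'\chi(y)$ with $\beta\neq0$ such that
\[
F(Ty)-F(y)=\vartheta z_1(\ua)-z_2(\ua)\qquad\text{for all $a\in\cB$ and $y\in I_a$.}
\]
\end{lem}

\begin{proof}
Since $z_1\lambda\ne0$, we have $\lambda\notin\Rad_\pi$, and the elements of $H_\pi$ that vanish at $\lambda$ form a line.
This line contains the nonzero vectors $\Phi(\lambda)$ and $\vartheta z_1-z_2$.
Now $\Phi(\lambda)$ is represented by the row vector with entries $\xi_a(\lambda)+\xi_{\bar a}(\lambda)$.
Hence $\vartheta z_1-z_2$ is a nonzero multiple of that row vector plus a multiple of $c_\pi$.
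Apply \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If there is no simple letter, then $(-1)^\chi$ is an eigenfunction with eigenvalue $-1$, as observed in \cite{AEM26}.
If $\pi$ is of rotation type, apply Lemma~\ref{lem:affine} with $z_1=\one$.
Then $\exp(2\pi iF)$ is a nonconstant eigenfunction with eigenvalue $\exp(2\pi i\,z_2\lambda)$.
\end{proof}

\subsection{A quantitative Veech criterion}
Following \cite{BS21}, for a walk $\gamma$ and a row vector $v$ we define a matrix indexed by $\cB$:
\[
P_\gamma(v)_{ab}=\sum_{ua\text{ a prefix of }\zeta_\gamma(b)}\exp(2\pi i\,v[u]).
\]
Then $P_{\gamma\gamma'}(v)=P_\gamma(v)P_{\gamma'}(vM_\gamma)$, and $|P_\gamma(v)|\le P_\gamma(0)$ entrywise.

\begin{lem}\label{lem:twisted}
There is $c>0$ such that, for every marked cycle $\gamma$ and every $v$,
\[
|P_\gamma(v)|\le\exp(-c\|vM_\gamma\|_\Lambda^2)\,P_\gamma(0)\qquad\text{entrywise.}
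\]
\end{lem}

\begin{proof}
By the product formula it is enough to treat $\gamma=\gamma_*$.
If a finite set $X$ generates $W\cap\ZZ^\cA$, then $\max_{x\in X}\dist(vx,\ZZ)\ge c_X\|v\|_\Lambda$ with $c_X>0$.
So Lemma~\ref{lem:star}(1) gives two terms of $P_{\gamma_*}(v)_{ab}$ that make an angle of at least $c\|v\|_\Lambda$.
The modulus of their sum is at most $2-c'\|v\|_\Lambda^2$.
There are at most $K$ terms in all, and $\|vM_{\gamma_*}\|_\Lambda\le C\|v\|_\Lambda$.
\end{proof}

Suppose that the walk of $\lambda\in\cK_\pi$ begins with $\gamma_0\gamma_1\cdots\gamma_n$, where $\gamma_0$ goes from $\pi$ to $\pi_*$ and $\gamma_1,\dots,\gamma_n$ are marked cycles.
The towers of \emph{level} $k$ are those of $\gamma_0\cdots\gamma_k$.
Their heights are the entries of $h_k=\one M_{\gamma_0\cdots\gamma_k}$ and are at least $2^k$, so their widths are at most $2^{-k}$.
Define $s_n(t)$ like $\Theta_N(t)$, but with $y$ in the base of a tower of level $n$ and $N$ equal to the height of that tower.
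Cutting an orbit into full towers and two ends gives
\begin{equation}\label{eq:cut}
\Theta_N(t)\le s_n(t)+2\max h_n/N.
\end{equation}

\begin{prop}\label{prop:veech}
With constants that depend only on $\gamma_*$:
\begin{enumerate}
\item $s_n(t)\le2^{-k}+\exp\big(-c\sum_{k<j\le n}\|th_j\|_\Lambda^2\big)$ for all $t$ and all $0\le k\le n$;
\item $s_n(t)\le Ce^{-cn}$ if $th_0\in\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a centred $f$ with $\|f\|_{\Lip}\le1$.
Let $S_a$ be its twisted sum along one regular orbit segment through tower $a$ of level $k$, and regard $S$ as a row vector.
Then $|S_a|\le h_k(\ua)$, and another choice of segment changes $S_a$ by at most $2^{-k}h_k(\ua)$.
So every twisted sum through tower $b$ of level $n$ is within $2^{-k}h_n(\ub)$ of
\[
\big(S\,P_{\gamma_{k+1}}(th_k)\cdots P_{\gamma_n}(th_{n-1})\big)_b .
\]
Part (1) follows from Lemma~\ref{lem:twisted} and the identity $\sum_ah_{j-1}(\ua)P_{\gamma_j}(0)_{ab}=h_j(\ub)$.

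The hypothesis of (2) says that $t\one\in\ZZ^\cA+\RR c_\pi$.
If there is a simple letter, this forces $t\in\ZZ$.
Otherwise it forces $2t\in\ZZ$, and replacing $f$ by the centred function $(-1)^\chi f$ shifts $t$ by $1/2$.
So we may assume that $t=0$.

For $j\ge k$ put $r_j(b)=(S\,P_{\gamma_{k+1}\cdots\gamma_j}(0))_b/h_j(\ub)$.
For $j>k$, this is a convex combination of the numbers $r_{j-1}(a)$ with weights $h_{j-1}(\ua)P_{\gamma_j}(0)_{ab}/h_j(\ub)$.
Since $\gamma_j$ is marked, the weights for two values of $b$ agree up to a factor $K^2$.
Hence the diameter of $\{r_j(b)\colon b\in\cB\}$ shrinks by a factor $1-K^{-2}$ at each step.
All averages of $f$ through towers of level $n$ are therefore within $2^{1-k}+2(1-K^{-2})^{n-k}$ of one another.
Their weighted mean is the mean of $f$, which is zero.
Take $k=\lfloor n/2\rfloor$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

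\subsection{Distortion estimates}
Let $\cG$ be the set of marked cycles that contain only one occurrence of $\gamma_*$.
Let $\cG^k$ be the set of concatenations of $k$ of them, and put $\cG^+=\bigcup_{k\ge1}\cG^k$.
Write $\|M\|_1$ for the largest column sum of a nonnegative matrix $M$.

The following estimate goes back to Kerckhoff \cite{Ker85}; see \cite{AR12,Gad12} for the non-orientable case.
The proof follows the induction of \cite[Appendix A]{AGY06}, with convexity in place of explicit transition probabilities.

\begin{lem}\label{lem:tails}
The sets $\R_\gamma(\Delta)$, $\gamma\in\cG$, partition $\Delta$ up to a null set.
For some $\kappa_0>0$ we have $\sum_{\gamma\in\cG}\Leb(\R_\gamma\Delta)\|M_\gamma\|_1^{\kappa_0}<\infty$.
\end{lem}

\begin{proof}
Let $\pi'$ be reachable from $\pi_*$, let $q$ be a positive row vector, and put $\bar q=\max q$.
Let $\PP_{\pi',q}$ be normalized volume on the convex set $\cP=\{\lambda\in W_{\pi'}\colon\lambda>0,\ q\lambda\le1\}$.
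Given that the walk of $\lambda$ begins with a walk $\gamma$ to $\pi''$, the vector $M_\gamma^{-1}\lambda$ has law $\PP_{\pi'',qM_\gamma}$.
We call the entries of $qM_\gamma$ heights.
They never decrease, and one edge at most doubles their maximum.

For any fixed $\lambda^0\in\Delta_{\pi'}$ the point $\lambda^0/\bar q$ lies in $\cP$.
Homotheties centred at this point give two facts.
\begin{enumerate}
\item[(a)] With probability at least $2^{1-d}$, all lengths are at least $c_0/\bar q$, where $0<c_0<1$ depends only on the Rauzy class.
To see this, use the ratio $1/2$.
\item[(b)] An edge whose loser satisfies $q_l\ge\bar q/Q$ has probability at least $c(Q)>0$.
Indeed, choose $\lambda^0$ with $\lambda^0_w>\lambda^0_l$.
Since $\lambda_l\le Q/\bar q$ on $\cP$, a homothety whose ratio is small in terms of $Q$ maps $\cP$ into $\cP\cap\{\lambda_w>\lambda_l\}$.
\end{enumerate}

Suppose that $q_\alpha\ge\bar q/Q$ on a nonempty proper subset $\cA'\subset\cA$.
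We claim that, with probability bounded below in terms of $Q$, the walk reaches a stage at which all heights are at most $Q'\bar q$ and some height outside $\cA'$ is at least $\bar q/Q'$.
Here $Q'$ depends only on $Q$.

First follow a shortest walk to a vertex with an extreme letter outside $\cA'$.
It exists because every letter eventually wins.
Its length is bounded and its losers lie in $\cA'$.
By (b), after increasing $Q$, we may assume that we start at such a vertex.
Now work on the event in (a).
Stop at the first edge whose winner is in $\cA'$, or after which some height outside $\cA'$ is at least $\bar q$.
Before this edge the lengths in $\cA'$ are unchanged, and the pairing of heights and lengths is at most $1$.
So all heights are at most $\bar q/c_0$ before the edge and at most $2\bar q/c_0$ after it.
If its winner is in $\cA'$, then its loser is not, because the previous winner, if any, is still extreme.
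This loser acquires height at least $\bar q/Q$.
The claim follows in both cases.

Start with a letter of maximal height and apply the claim at most $d-1$ times.
With probability bounded below, all heights become comparable to the initial $\bar q$.
By (b), the walk then goes to $\pi_*$ by a shortest route and follows $\gamma_*$, again with probability bounded below.
Thus, from any $(\pi',q)$, with probability at least $c$ an occurrence of $\gamma_*$ is completed while all heights are at most $C\bar q$.
If this fails, restart when the maximal height first exceeds $C\bar q$.
At that time it is at most $2C\bar q$.

The radial projection of $\PP_{\pi_*,\one}$ is $\Leb$.
Hence, outside a set of measure $(1-c)^k$, the walk has a prefix $\gamma\in\cG$ with $\|M_\gamma\|_1\le(2C)^k$.
This gives both assertions.
\end{proof}

We now replace bounded distortion by exact independence.
The construction is a standard coupling argument; for the general principle, see \cite{CM07}.

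\begin{lem}\label{lem:walk}
There is a probability $p$ on $\cG^+$, positive on every element, such that
\[
\Leb=\sum_\gamma p(\gamma)(\R_\gamma)_*\Leb
\qquad\text{and}\qquad
\sum_\gamma p(\gamma)\|M_\gamma\|_1^{\kappa_1}<\infty\quad\text{for some }\kappa_1>0 .
\]
\end{lem}

\begin{proof}
The Jacobian $J_\gamma(x)$ of $\R_\gamma$ is proportional to $(\one M_\gamma x)^{1-d}$.
For marked $\gamma$ it varies by a factor of at most $K^{d-1}$, and $\log J_\gamma$ is $L$-Lipschitz for $\sd$ with $L=(d-1)\max(1,\log K)$.
Let $\cD_s$ be the set of positive functions on $\Delta$ whose logarithm is $s$-Lipschitz.
The operator $\cL_\gamma\varphi=(\varphi\circ\R_\gamma)J_\gamma$ maps $\cD_{4L}$ into $\cD_{2L}$.
Put $\tau=e^{-2L}/2$.
If $\varphi\in\cD_{2L}$, then $\tau\int\varphi\le\varphi/2$, and hence $\varphi-\tau\int\varphi\in\cD_{4L}$.

Start with $\varphi_\emptyset=1$.
For $\gamma\in\cG^+\cup\{\emptyset\}$ and $\gamma'\in\cG$ define recursively
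\[
p(\gamma\gamma')=\tau\int\cL_{\gamma'}\varphi_\gamma>0,\qquad
\varphi_{\gamma\gamma'}=\cL_{\gamma'}\varphi_\gamma-p(\gamma\gamma')\in\cD_{4L}.
\]
By Lemma~\ref{lem:tails} and induction on $k$,
\[
\Leb=\sum_{j=1}^k\sum_{\gamma\in\cG^j}p(\gamma)(\R_\gamma)_*\Leb+\sum_{\gamma\in\cG^k}(\R_\gamma)_*(\varphi_\gamma\Leb),
\]
and the last sum has mass $(1-\tau)^k$.
This proves the identity.
It also shows that $p(\cG^k)\le(1-\tau)^{k-1}$ and $p(\gamma)\le\Leb(\R_\gamma\Delta)$.

Bounded distortion gives $\Leb(\R_{\gamma\gamma'}\Delta)\le K^{d-1}\Leb(\R_\gamma\Delta)\Leb(\R_{\gamma'}\Delta)$.
With Lemma~\ref{lem:tails} we obtain $\sum_{\cG^k}p(\gamma)\|M_\gamma\|_1^{\kappa_0}\le C^k$.
By H\"older's inequality,
\[
\sum_{\gamma\in\cG^k}p(\gamma)\|M_\gamma\|_1^{s\kappa_0}\le C^{sk}(1-\tau)^{(1-s)(k-1)},
\]
which is summable in $k$ for small $s>0$.
\end{proof}

From now on $\gamma_1,\gamma_2,\dots$ are independent with law $p$.
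Put $A_k=M_{\gamma_k}$ and $M_n=A_1\cdots A_n$.
The sets $\R_{\gamma_1\cdots\gamma_n}(\Delta)$ shrink to a point whose walk is $\gamma_1\gamma_2\cdots$.
By Lemma~\ref{lem:walk}, this point has law $\Leb$.
Let $\|A\|$ be the larger of the operator norms of $A$ and $A^{-1}$ on $V$.
Since $\det A_1=1$, we have $\|A_1\|\le C\|A_1\|_1^{d-1}$.
So $\log\|A_1\|$ has an exponential moment.

\subsection{Lyapunov exponents}
Let $G\subset\mathrm{GL}(W)$ be the Zariski closure of the semigroup $\{M_\gamma\colon\gamma\in\cG^+\}$.
It is a group.
Zariski density of Rauzy--Veech groups in the symplectic group is proved in \cite{BDG21}, and non-uniform hyperbolicity of the cocycle in \cite{Tre13}.
We need the action on all of $V$, and we give a direct argument.

\begin{lem}\label{lem:transvection}
The group $G$ contains the map $y\mapsto y+s\,\omega(x,y)x$ for all $x\in W$ and $s\in\RR$.
Moreover, $H$ contains the class of a positive row vector.
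In particular $\rho(\pi_*)\ge1$.
\end{lem}

\begin{proof}
Some vertex $\pi'$ of the Rauzy class has a simple extreme letter.
To see this, follow a Keane walk.
If both extreme letters are duplicate, the first loser becomes simple.
It stays simple until it is next extreme, which happens because it later wins.

Say that $\pi'$ is the word $UwU'w$ with $\ast$ in $U'$; the mirror case only changes a sign.
The word $U$ is nonempty, as the two extreme letters differ.
Since $w$ is simple, its length can be increased freely, so $w$ can win any number of times.
Each such move permutes $U$ cyclically, and $|U|$ moves form a cycle $\gamma_\circ$.
By \eqref{eq:omega}, for $y\in W_{\pi'}$,
\[
\omega_{\pi'}(\be_w,y)=-[U]^{\mathsf T}y,\qquad
M_{\gamma_\circ}y=y+([U]^{\mathsf T}y)\be_w=y-\omega_{\pi'}(\be_w,y)\be_w .
\]
Thus $[U]^{\mathsf T}\in H_{\pi'}$.
Its image along a walk that ends with $\gamma_*$ is a positive row vector in $H$.

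Almost every walk from $\pi_*$ is an infinite concatenation of elements of $\cG$, and every finite walk has positive probability.
So $\cG^+$ contains a cycle $\gamma'\gamma_\circ^{2j}\gamma''$ with $j$ greater than the length of $\gamma_*$.
As $\gamma_*$ has more than one winner, it does not occur in any power of $\gamma_\circ$.
Inserting $\gamma_\circ$ in the middle of $\gamma_\circ^{2j}$ therefore creates and destroys no occurrence of $\gamma_*$.
Hence $\gamma'\gamma_\circ^{2j+1}\gamma''\in\cG^+$ as well.
Taking the quotient of the two matrices, we find that $G$ contains $y\mapsto y-\omega(x_0,y)x_0$, where $x_0=M_{\gamma'}\be_w\ge0$.

Let $X$ be the set of $x$ for which the first assertion holds.
It is a Zariski closed cone.
Taking the Zariski closure of the powers of our transvection shows that $x_0\in X$.
Conjugating shows that $M_\gamma x_0\in X$ for all $\gamma\in\cG^+$.
The normalization of $M_\gamma x_0$ lies in the closure of $\R_\gamma(\Delta)$.
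For $\gamma\in\cG^k$ these sets have diameter at most $4^{-k}$ and cover almost all of $\Delta$.
Therefore $X\supseteq\Delta$, and so $X=W$.
\end{proof}

For $h,v\in V$ with $h\ne0$, put $D(h,v)=\min_{s\in\RR}|v-sh|$.
Note that
\begin{equation}\label{eq:D}
\|A\|^{-1}D(h,v)\le D(hA,vA)\le\|A\|\,D(h,v).
\end{equation}

\begin{lem}\label{lem:expansion}
Suppose that $\rho(\pi_*)\ge2$.
For every sufficiently large $n$ there are $\kappa,c_1>0$ such that, for all linearly independent $h,v\in V$,
\[
\EE\bigg[\Big(\frac{D(h,v)}{D(hM_n,vM_n)}\Big)^\kappa\bigg]\le e^{-c_1}.
\]
\end{lem}

\begin{proof}
Transvections generate the symplectic group, so $G$ acts on $H$ as the full group $\Sp(H)$.
We use the theorem of Guivarc'h--Raugi and Gol'dsheid--Margulis \cite{GR85,GM89}; see \cite[Chapter 10]{BQ16}.
It states that a probability on $\Sp(2\rho,\RR)$ with a finite logarithmic moment, whose support generates a Zariski dense semigroup, has Lyapunov exponents $\theta_1>\dots>\theta_\rho>0$.
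In particular $\theta_2>0$ on $H$.
Since $H$ contains a positive vector, $\theta_1$ is also the top exponent on $V$.

Let $Y$ be the subspace of those $\beta\in\bigwedge^2V$ for which $\limsup\frac1n\log|\beta M_n|<\theta_1+\theta_2$ almost surely.
Conditioning on $A_1$ shows that $Y$ is invariant under the support of $p$.
Hence it is invariant under $G$ and its Lie algebra.
By Lemma~\ref{lem:transvection}, for every $x\in W$ it is invariant under
\[
u\wedge v\longmapsto\Phi(x)\wedge\big((ux)v-(vx)u\big).
\]

We claim that $Y$ contains no nonzero bivector $u\wedge v$.
Suppose that it does.
As $\dim H\ge4$, there is $x$ with $ux\ne0$ and $\Phi(x)\notin\langle u,v\rangle$.
Then $\Phi(x)\wedge u'\in Y$, where $u'=(ux)v-(vx)u$ is not a multiple of $\Phi(x)$.
A generic $y$ in the hyperplane $\omega(x,y)=0$ satisfies $u'y\ne0$ and $\Phi(y)\notin\RR\Phi(x)$.
Applying the map associated with $y$ gives $0\ne\Phi(x)\wedge\Phi(y)\in Y$.
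The group $\Sp(H)$ is transitive on isotropic planes.
Their bivectors, together with the invariant bivector, span $\bigwedge^2H$, and the invariant bivector lies in $Y$.
So $Y\supseteq\bigwedge^2H$.
This is impossible, since the top exponent on that space is $\theta_1+\theta_2$.

We make the claim uniform by the argument of Furstenberg and Kifer \cite{FK83}.
For a plane $\Pi\subseteq V$ with bivector $\beta$, put $\phi(A,\Pi)=\log(|\beta A|/|\beta|)$.
Suppose that for infinitely many $n$ there is a plane $\Pi_n$ with $\EE\phi(M_n,\Pi_n)\le n(\theta_1+\theta_2/2)$.
Average the laws of $\Pi_nM_k$ over $0\le k<n$ and take a weak limit.
This gives a stationary measure $\mu$ on the Grassmannian with $\int\EE\phi(A_1,\Pi)\,d\mu(\Pi)\le\theta_1+\theta_2/2$, since the integrand is continuous.
Some ergodic component satisfies the same inequality.
Birkhoff's theorem then gives a plane whose bivector lies in $Y$, a contradiction.

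Now $D(h,v)$ is comparable to $|h\wedge v|/|h|$.
For large $n$, the expected logarithm of the operator norm of $M_n$ on $V$ is at most $n(\theta_1+\theta_2/4)$.
Hence $X=\log\big(D(hM_n,vM_n)/D(h,v)\big)$ satisfies $\EE X\ge n\theta_2/4-C\ge1$ for large $n$, uniformly in $h$ and $v$.
By \eqref{eq:D} we have $|X|\le\log\|M_n\|$.
The inequality $e^{-\kappa X}\le1-\kappa X+\kappa^2X^2e^{\kappa|X|}$ and the exponential moment give $\EE e^{-\kappa X}\le1-\kappa/2$ for small $\kappa$.
\end{proof}

\subsection{Exclusion of parameters}
In this subsection $\rho(\pi_*)\ge2$.
Replace $p$ by a convolution power.
This preserves the stationarity and the moment bound of Lemma~\ref{lem:walk}.
We may thus assume that Lemma~\ref{lem:expansion} holds with $n=1$ and that all column sums of $A_1$ are at least $2K$.

\begin{lem}\label{lem:entry}
Let $h$ be balanced and let $A$ be a possible value of $A_1$.
If $v\in V$ and $|vA|\le|v|$, then $D(h,v)\ge|v|/(2K+2)$.
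\end{lem}

\begin{proof}
Take $x'\in\Delta$ and put $x=Ax'/(\one Ax')$, so that $|vx|\le|vA|/(2K)\le|v|/(2K)$.
Write $v=sh+u$ with $|u|=D(h,v)$.
Since $h$ is balanced, $|sh|\le K|s|\,hx\le K(|vx|+|u|)$.
Therefore $|v|\le|v|/2+(K+1)|u|$.
\end{proof}

\begin{prop}\label{prop:exclusion}
There are $\epsilon,\eta,c>0$ with the following property.
Let $h$ be a positive integer row vector and put $h_k=hM_k$.
If $n$ is large in terms of $h$, then with probability at least $1-e^{-cn}$,
\begin{equation}\label{eq:good}
\#\{1\le k\le n\colon\|th_k\|_\Lambda\ge\epsilon\}\ge\eta n
\quad\text{for every $t$ with }\|th\|_\Lambda\ge2^{-\eta n}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Choice of constants.}
Put $L_k=\log(C_0\|A_k\|)$, where $C_0=2K+3+2\max_v\|v\|_\Lambda$.
For $y\in\Lambda$ put $m(y)=\log\max(e,|y|)\ge1$.
Choose, in this order:
\begin{itemize}
\item $s>0$ with $\sum_{y\in\Lambda}e^{-sm(y)}\le c_1/4$;
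\item $\beta>0$ with $(s+\kappa+c_1)\beta\le c_1/4$;
\item $R\ge1$ with $\EE[L_1;L_1>R]\le\beta/4$, and $\eta=\beta/(8R)$;
\item $\epsilon\in(0,1)$ such that all nonzero vectors of $\Lambda$ have norm at least $\epsilon(e^R+1)$.
\end{itemize}
By Chernoff's bound, outside an event of exponentially small probability,
\begin{equation}\label{eq:large}
\sum_{k\le n,\ L_k>R}L_k\le\beta n/2 .
\end{equation}

\emph{Description of a failure.}
Assume \eqref{eq:large}, and suppose that \eqref{eq:good} fails for some $t$, which we may take in $[0,1]$.
Let $z_k\in\Lambda$ be a point nearest to $th_k$, and put
\[
v_k=th_k-z_k,\qquad y_k=z_k-z_{k-1}A_k=v_{k-1}A_k-v_k,\qquad D_k=D(h_k,z_k)\le|v_k| .
\]
Then $y_k\in\Lambda$ and $m(y_k)\le L_k$.
Call $k\in\{2,\dots,n\}$ \emph{quiet} if $|v_{k-1}|<\epsilon$, $|v_k|<\epsilon$, $y_k=0$ and $D_k>0$.
Let $Z$ be the set of remaining indices in $\{1,\dots,n\}$.

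We count the indices $k\in Z\setminus\{1\}$ with $L_k\le R$.
At most $2\eta n$ of them have $|v_{k-1}|\ge\epsilon$ or $|v_k|\ge\epsilon$.
For the others $|y_k|<\epsilon(e^R+1)$, so $y_k=0$ and therefore $D_k=0$.
Then $v_kM_k^{-1}$ is a multiple of $h$ congruent to $th$ modulo $\Lambda$, so its norm is at least $2^{-\eta n}$.
Since $hM_k\ge2^kh$ entrywise, we get $1>|v_k|\ge2^{k-\eta n}$, that is, $k<\eta n$.
Together with \eqref{eq:large}, this gives for large $n$
\begin{equation}\label{eq:cost}
|Z|\le\sum_{k\in Z}m(y_k)\le\sum_{k\in Z}L_k\le\beta n/2+R(3\eta n+1)\le\beta n .
\end{equation}

Consider a maximal block $i+1,\dots,j$ of quiet indices.
Then $i\in Z$, $|v_i|<\epsilon$, $D_i>0$ and $D_j<\epsilon$.
Suppose first that $i\ge2$.
As $i$ is not quiet, either $|v_{i-1}|\ge\epsilon$ or $y_i\ne0$.
In both cases $v=v_iA_i^{-1}=v_{i-1}-y_iA_i^{-1}$ has norm at least $\epsilon$.
Lemma~\ref{lem:entry}, applied to $h_{i-1}$ and $v$, and \eqref{eq:D} give $D_i\ge\epsilon e^{-L_i}$.
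Suppose now that $i=1$.
The line $\RR h$ is rational, so the nonzero values of $D(h,\cdot)$ on $\Lambda$ are at least some $c_h\in(0,1)$.
Then \eqref{eq:D} gives $D_1\ge c_he^{-L_1}$.
Multiplying the ratios $D_i/D_j$ over all blocks and using \eqref{eq:cost}, we obtain
\begin{equation}\label{eq:product}
\prod_{k\notin Z}\frac{D_{k-1}}{D_k}\ge c_he^{-\beta n}.
\end{equation}

\emph{Union bound.}
Fix deterministic data $z_0$, $Z$ and $(y_k)_{k\in Z}$ with $\sum_{k\in Z}m(y_k)\le\beta n$.
Put $y_k=0$ for $k\notin Z$, and define $z_k=z_{k-1}A_k+y_k$ and $D_k=D(h_k,z_k)$.
These depend only on $A_1,\dots,A_k$, and no longer on $t$.
Successive conditioning and Lemma~\ref{lem:expansion} give
\[
\EE\prod_{k\notin Z}(D_{k-1}/D_k)^\kappa\le e^{-c_1(1-\beta)n},
\]
where $0/0$ is read as $0$.
By Markov's inequality, \eqref{eq:product} has probability at most $c_h^{-\kappa}e^{\kappa\beta n-c_1(1-\beta)n}$.

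As $t\in[0,1]$, the number of choices of $z_0$ is bounded in terms of $h$.
The number of choices of $(Z,(y_k)_{k\in Z})$ is at most
\[
e^{s\beta n}\Big(1+\sum_{y\in\Lambda}e^{-sm(y)}\Big)^n\le e^{(s\beta+c_1/4)n}.
\]
By the choice of $\beta$, the total probability is $O_h(e^{-c_1n/2})$.
\end{proof}

\subsection{End of the proofs}
By Theorem~\ref{thm:BL}, the set $\cK_\pi$ is covered by the countably many sets $\R_{\gamma_0}(\Delta_{\pi_*})$, where $\gamma_0$ is a possibly empty walk from $\pi$ to an irreducible permutation $\pi_*$.
We fix $\gamma_0$ and put $h=\one M_{\gamma_0}$.
The exponents and the dimension bound below depend only on $\pi$ and $\pi_*$, and there are finitely many choices of $\pi_*$.
So it is enough to prove Theorem~\ref{thm:rates} in $\R_{\gamma_0}(\Delta)$.

By the moment bound, there is $B>0$ such that all entries of $M_n^{\pm1}$ have modulus at most $e^{Bn}$, with probability at least $1-e^{-n}$.
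Call a possible value of $(\gamma_1,\dots,\gamma_n)$ \emph{good} if it has this property and, when $\rho(\pi)\ge2$, also satisfies \eqref{eq:good}.
Let $U_n$ be the union of the sets $\R_{\gamma_1\cdots\gamma_n}(\Delta)$ over the good values.
Stationarity and Proposition~\ref{prop:exclusion} give $\Leb(\Delta\setminus U_n)\le e^{-c_2n}$ for large $n$, with $c_2>0$ independent of $h$.

\begin{lem}\label{lem:dimension}
The set $E_h=\limsup_n(\Delta\setminus U_n)$ has Hausdorff dimension at most $d-2-c_2/(Bd+c_2)$.
\end{lem}

\begin{proof}
The set $U_n$ is a finite union of polytopes $\{x\in\Delta\colon M_n^{-1}x>0\}$.
Their faces and those of $\Delta$ lie in $O(e^{Bdn})$ hyperplanes of the affine span of $\Delta$.
Tile this span by cubes of side $r_n=e^{-(Bd+c_2)n}$.
The number of cubes that meet a face is $O(e^{Bdn}r_n^{3-d})=O(e^{-c_2n}r_n^{2-d})$.
Any other cube that meets $\Delta\setminus U_n$ is contained in it, so the same bound holds for the number of these cubes.
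Finally, $\sum_ne^{-c_2n}r_n^{2-d+s}$ converges whenever $s$ exceeds the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(1) and (2)]
Let $\lambda\in\cK_\pi\cap\R_{\gamma_0}(\Delta\setminus E_h)$.
Implied constants may depend on $\lambda$.
For large $N$ put $n=\lfloor(\log N)/(2B)\rfloor$.
The walk of $\lambda$ begins with $\gamma_0\gamma_1\cdots\gamma_n$ for some good $(\gamma_1,\dots,\gamma_n)$, and \eqref{eq:cut} gives
\[
\Theta_N(t)\le s_n(t)+O(N^{-1/2}).
\]

\emph{Frequencies near a rational.}
Fix an integer $b\ge1$ and let $t_0\in b^{-1}\ZZ$.
If $t_0h\in\Lambda$, apply Proposition~\ref{prop:veech}(2).
Otherwise every $t_0h_j$ is a nonzero $b$-torsion point of $V/\Lambda$, so $\|t_0h_j\|_\Lambda\ge c/b$, and we apply Proposition~\ref{prop:veech}(1) with $k=\lfloor n/2\rfloor$.
In both cases $\Theta_N(t_0)=O(N^{-\delta_b})$ for some $\delta_b\in(0,1)$.
Cutting an orbit into blocks of length $N'\le N$ shows that
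\[
\Theta_N(t)\le\Theta_{N'}(t_0)+2\pi N'|t-t_0|+N'/N .
\]
For $1/N\le\tau\le1$, the choice $N'=\lceil\tau^{-1/2}\rceil$ gives
\begin{equation}\label{eq:near}
\Theta_N(t)=O(\tau^{\delta_b/2})\qquad\text{whenever }\dist(t,b^{-1}\ZZ)\le\tau .
\end{equation}

\emph{The case $\rho(\pi)\ge2$.}
If $\|th\|_\Lambda\ge2^{-\eta n}$, apply \eqref{eq:good} and Proposition~\ref{prop:veech}(1) with $k=\lfloor\eta n/2\rfloor$.
This gives $s_n(t)\le2^{-k}+\exp(-c\epsilon^2\eta n/2)$.
Suppose instead that $\|th\|_\Lambda<2^{-\eta n}$.
If $\alpha$ and $\alpha'$ are duplicate letters in different rows of $\pi$, then $x=M_{\gamma_0}^{-1}(\be_\alpha+\be_{\alpha'})$ lies in $W\cap\ZZ^\cA$ and $hx=2$.
So $\dist(2t,\ZZ)=O(2^{-\eta n})$, and \eqref{eq:near} applies with $b=2$ and $\tau=\max(C2^{-\eta n},1/N)$.
Both bounds are negative powers of $N$, uniformly in $t$.

\emph{The case $\rho(\pi)=1$.}
Here we use a quantitative form of Veech's argument \cite{Vee84}, as in \cite{AFS23}.
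Since $\pi$ is not of rotation type, there is an integer vector $x\in\Rad_\pi$ with $b=\one x>0$.
By Lemma~\ref{lem:radical}, the vectors $x_j=M_{\gamma_0\cdots\gamma_j}^{-1}x\in W\cap\ZZ^\cA$ are bounded.
As $th_jx_j=bt$, we get $\|th_j\|_\Lambda\ge c\dist(t,b^{-1}\ZZ)$ for all $j$.
If this distance is at least $n^{-1/3}$, then Proposition~\ref{prop:veech}(1) with $k=\lfloor n/2\rfloor$ gives $s_n(t)=O(\exp(-cn^{1/3}))$.
Otherwise \eqref{eq:near} gives $\Theta_N(t)=O(n^{-\delta_b/6})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(3)]
As in \cite{AFS23}, slow deviation of ergodic averages produces approximate eigenfunctions.
We may assume that the walk of $\lambda$ is $\gamma_0\gamma_1\gamma_2\cdots$ for a typical random sequence $(\gamma_k)_{k\ge1}$.
We may also assume, in the notation of Lemma~\ref{lem:affine}, that $z_1\lambda\ne0$ and that $\vartheta$ is irrational.

The matrices $A_k$ preserve the flag $\Rad_{\pi_*}\subset W\subset\RR^\cA$.
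They act through a finite group on $\Rad_{\pi_*}$ by Lemma~\ref{lem:radical}.
They preserve area on the plane $W/\Rad_{\pi_*}$ and act trivially on $\RR^\cA/W$.
So the second Lyapunov exponent on $\RR^\cA$ is zero.
In other words, the norm of $\bigwedge^2M_k$ is $e^{o(k)}\|M_k\|_1$.

Put $v=z_1-(z_1\lambda)\one$.
Write $\lambda=M_{\gamma_0}M_k\lambda^k$; since the heights are balanced, $\one\lambda^k=O(1/\|M_k\|_1)$.
For each column $x$ of $M_{\gamma_0}M_k$ we then have
\[
|vx|=|(z_1\wedge\one)(x\wedge\lambda)|\le e^{o(k)}.
\]
An itinerary of length less than $2^n$ splits into boundedly many single positions and, for each $0\le k<n$, at most $2\|A_{k+1}\|_1=e^{o(k)}$ towers of level $k$.
Hence $|v[u]|\le N^{o(1)}$, uniformly over all itineraries $u$ of length at most $N$.

Fix $\epsilon>0$.
Dirichlet's theorem gives an integer $1\le q\le N^\epsilon$ and a real $s\equiv q\vartheta\pmod1$ with $|s|\le N^{-\epsilon}$.
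Put $f=\exp(2\pi iqF)$ and $t=-s\,z_1\lambda$.
If $u$ is the itinerary of $y$ of length $j<N$, then Lemma~\ref{lem:affine} gives
\[
e^{2\pi ijt}f(T^jy)=f(y)\exp(2\pi is\,v[u])=f(y)(1+o(1)).
\]
As $\vartheta$ is irrational, $q\to\infty$ with $N$, so the means of $f$ on the two components tend to zero.
Subtracting them gives a centred function of norm $O(N^\epsilon)$ whose twisted average has modulus $1-o(1)$.
Thus $\Theta_N\ge cN^{-\epsilon}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:transvection} we have $\rho(\pi)\ge1$.
So Theorem~\ref{thm:rates} gives $\Theta_N\to0$ outside $E\cup(\Delta_\pi\setminus\cK_\pi)$, a set of dimension less than $d-2$.
Let $f$ be centred and Lipschitz, and let $g\in L^2$ for normalized Lebesgue measure on $\tilde I$.
Write $\langle f\circ T^j,g\rangle=\int e^{2\pi ijt}d\mu(t)$, where the spectral measure $\mu$ has total variation at most $\|f\|_2\|g\|_2$.
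Then
\begin{equation}\label{eq:cesaro}
\begin{aligned}
\frac1N\sum_{j<N}|\langle f\circ T^j,g\rangle|^2
&=\int\Big\langle\frac1N\sum_{j<N}e^{-2\pi ijt}f\circ T^j,g\Big\rangle\,d\bar\mu(t)\\
&\le\Theta_N\|f\|_{\Lip}\|f\|_2\|g\|_2^2 .
\end{aligned}
\end{equation}
Since $\pi$ has a simple letter, such functions $f$ are dense among the $L^2$ functions of mean zero.
Hence $T$ is weakly mixing.

The image of Lebesgue measure on the natural symbolic coding is then weakly mixing, and it has full support by minimality.
Its square is ergodic with full support, so the coding is topologically weakly mixing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Take $j=1$ if $s\ge2$, and $j=s+1$ otherwise.
By \eqref{eq:omega}, the matrix of $\omega_{\sigma_{s,r}}$ on the vectors $\be_0,\be_j,\be_{j+1},\be_A+\be_B$ is
\[
\begin{pmatrix}0&1&1&2\\-1&0&1&-a\\-1&-1&0&-a\\-2&a&a&0\end{pmatrix},
\]
with $a=0$ in the first case and $a=2$ in the second.
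Its Pfaffian is $2$.
Hence $\rho\ge2$ throughout the Rauzy class, and no permutation in it is of rotation type.
\end{proof}

\end{document}
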